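\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\dom}{dom}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\nex}{\mathop{\mathbf{X}}}
\newcommand{\alw}{\mathop{\mathbf{G}}}
\newcommand{\eve}{\mathop{\mathbf{F}}}
\newcommand{\until}{\mathrel{\mathbf{U}}}
\newcommand{\release}{\mathrel{\mathbf{V}}}

\title{A Short Proof of the Emptiness Criterion for Simple Linear Weak
  Alternating Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Hammer, Knapp, and Merz that
  non-emptiness of a simple linear weak alternating automaton can be
  read off from its configurations alone. The original proof starts
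  from a criterion on edges and rewires a run dag level by level. Ours
  gives location number $q$ the weight $2^q$ and follows the lightest
  successor configurations inside an accepting run. A single exchange
  argument shows that every co-final location is then inactive
  infinitely often. The argument keeps the input word fixed and
  produces minimal successors, so it also justifies the pruned product
  graph that is searched in model checking.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A formula of linear-time temporal logic (LTL) translates into a linear
weak alternating automaton (LWAA) with one location per
subformula~\cite{mss,vardi}. Sets of locations, called configurations,
can then serve as the locations of a generalized B\"uchi automaton. In
the construction of Gastin and Oddoux~\cite{go}, which Jantsch and
Norrish~\cite{jn} have verified in HOL4, the acceptance condition of
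this automaton refers to transitions. Related translations are due to
Fritz~\cite{fritz} and Tauriainen~\cite{tauriainen}. Merz and
Sezgin~\cite{ms} proposed to decide emptiness by searching the graph
of configurations directly. Continuing that work, Hammer, Knapp, and
Merz~\cite{hkm} introduced \emph{simple} LWAA, which suffice for all
of LTL. Their main theorem says that such an automaton accepts some
word exactly when there is a reachable cycle of configurations on
which no co-final location stays active throughout.

The only proof of this theorem known to us is the one in~\cite{hkm}.
It first establishes a criterion in terms of the edges of a finite run
dag. It then unwinds that dag, redirects edges at every level, checks
that no self-loops have been created, and cuts the result down to a
finite dag again.

We replace the intermediate criterion and the redirection of edges by
an extremal choice. Simplicity says that a co-final location that can
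be left may be traded for the locations it is left to. These are
strictly smaller, so with binary weights the trade makes a
configuration lighter. In a lightest configuration, therefore, no such
trade is available. The trade itself, and the plan of finding the new
configurations inside the old ones, come from~\cite{hkm}. Comparing
sets by binary weight is a special case of the multiset ordering of
Dershowitz and Manna~\cite{dm}. What we add is the observation that
minimizing in this ordering does all the remaining work. The proof
uses nothing beyond the definitions.

\section{Alternating automata and LTL}
\label{sec:prelim}

We recall the definitions of~\cite{hkm}. Let $\VV$ be a finite set of
atomic propositions. A \emph{state} is a subset of $\VV$, and a
\emph{word} is an infinite sequence $\sigma = s_0 s_1 \ldots$ of
states. A set of variables stands for the valuation under which its
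elements are true and all other variables are false.

\subsection{Automata and run dags}
\label{sec:lwaa}

\begin{definition}\label{def:lwaa}
  An \emph{LWAA} $\AA = (Q,q_0,\delta,F)$ consists of a finite set $Q$
  of locations, disjoint from $\VV$, an initial location $q_0 \in Q$,
  a set $F \subseteq Q$ of \emph{co-final} locations, and for each
  $q \in Q$ a propositional formula $\delta(q)$ over $\VV \cup Q$ in
  which locations occur only positively. The reflexive and transitive
  closure of the relation ``$r$ occurs in $\delta(q)$'' must be a
  partial order.
\end{definition}

Extending this order to a linear one, we assume from now on that
\emph{the locations are natural numbers and $\delta(q)$ mentions only
locations $r \leq q$}.

\begin{definition}\label{def:dag}
  A \emph{run dag} of $\AA$ over $\sigma = s_0 s_1 \ldots$ is a
  sequence $e_0 e_1 \ldots$ of edge sets $e_i \subseteq Q \times Q$,
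  with \emph{configurations} $c_0 = \{q_0\}$ and $c_{i+1} = e_i(c_i)$,
  such that for all $i$,
  \[
    \dom(e_i) \subseteq c_i
    \qquad\text{and}\qquad
    s_i \cup e_i(q) \models \delta(q) \text{ for every } q \in c_i.
  \]
  Here $e_i(\cdot)$ denotes the image under $e_i$. Finite prefixes of
  run dags are called \emph{finite run dags}. A \emph{path} is a
  sequence $p_0 p_1 \ldots$ with $p_0 = q_0$ and
  $(p_i,p_{i+1}) \in e_i$. The dag is \emph{accepting} if no path
  visits $F$ infinitely often, and $\LL(\AA)$ consists of the words
  over which an accepting run dag exists.
\end{definition}

For $C,D \subseteq Q$, we call $D$ an \emph{$s$-successor} of $C$ if
$s \cup D \models \delta(p)$ for all $p \in C$. Since locations occur
only positively, $c_{i+1}$ is an $s_i$-successor of every subset of
$c_i$ in any run dag.

\subsection{The automaton of an LTL formula}
\label{sec:ltl}

We take LTL formulas in negation normal form. They are built from
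literals, among which we count $\true$ and $\false$, by $\land$,
$\lor$, $\nex$ (next), $\until$ (until), and $\release$ (release). As
usual, $\eve\psi$ abbreviates $\true \until \psi$ and $\alw\psi$
abbreviates $\false \release \psi$. The LWAA $\AA_\varphi$ has a
location $q_\psi$ for each subformula $\psi$ of $\varphi$. It starts
in $q_\varphi$, its co-final locations are those of the
$\until$-subformulas, and
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\ =\ }l@{\qquad}l@{\ =\ }l}
  \delta(q_\psi) & \psi \quad (\psi \text{ a literal}) &
  \delta(q_{\nex\psi}) & q_\psi\\
  \delta(q_{\psi\land\chi}) & \delta(q_\psi)\land\delta(q_\chi) &
  \delta(q_{\psi\until\chi}) &
    \delta(q_\chi)\lor(\delta(q_\psi)\land q_{\psi\until\chi})\\
  \delta(q_{\psi\lor\chi}) & \delta(q_\psi)\lor\delta(q_\chi) &
  \delta(q_{\psi\release\chi}) &
    \delta(q_\chi)\land(\delta(q_\psi)\lor q_{\psi\release\chi}).
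\end{array}
\]
It is well known that $\LL(\AA_\varphi)$ is the set of models of
$\varphi$~\cite{mss,vardi}. This fact connects the results below to
LTL model checking, but none of the proofs depends on it.

\section{Language emptiness for simple LWAA}
\label{sec:emptiness}

\begin{definition}[\cite{hkm}]\label{def:simple}
  An LWAA is \emph{simple} if
  \[
    s \cup X \cup \{q\} \models \delta(p)
    \quad\text{and}\quad
    s \cup Y \models \delta(q)
    \qquad\text{imply}\qquad
    s \cup X \cup Y \models \delta(p)
  \]
  whenever $q \in F$, $p \in Q$, $s \subseteq \VV$, and
  $X,Y \subseteq Q \setminus \{q\}$.
\end{definition}

It is easiest to treat one word at a time.

\begin{theorem}\label{thm:word}
  A simple LWAA $\AA = (Q,q_0,\delta,F)$ accepts
  $\sigma = s_0 s_1 \ldots$ if and only if it has a run dag over
  $\sigma$ in which each $q \in F$ is absent from infinitely many
  configurations.
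\end{theorem}
\begin{proof}
  ``If'': Discard all edges $(q,r)$ with $r > q$, and whatever becomes
  unreachable as a result. Since $\delta(q)$ does not mention such
  $r$, a run dag remains. Each of its infinite paths is
  non-increasing, so it eventually stays at some $q$. This $q$ lies in
  all but finitely many configurations of the given dag, so
  $q \notin F$.

  ``Only if'': Let $e_0 e_1 \ldots$ be an accepting run dag over
  $\sigma$, with configurations $c_i$. Give each set $D \subseteq Q$
  the weight $\sum_{q \in D} 2^q$, put $d_0 = \{q_0\}$, and let
  \[
    d_{i+1} \text{ be the lightest $s_i$-successor of $d_i$ contained
    in } c_{i+1}.
  \]
  It exists because $d_i \subseteq c_i$, so that $c_{i+1}$ itself is a
  candidate. As $d_i = \emptyset$ forces $d_{i+1} = \emptyset$, the
  edge sets $d_i \times d_{i+1}$ form a run dag over $\sigma$ with
  configurations $d_i$.

  Suppose that some $q \in F$ lies in $d_i$, and hence in $c_i$, for
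  all $i \geq j$. No path of the accepting dag stays at $q$ forever,
  so $(q,q) \notin e_i$ for some $i \geq j$. Put
  \[
    X = d_{i+1} \setminus \{q\}
    \qquad\text{and}\qquad
    Y = \{r \in e_i(q) : r < q\}.
  \]
  Then $s_i \cup Y \models \delta(q)$, because $Y$ and $e_i(q)$ agree
  on all locations $r \leq q$. Simplicity, applied to each
  $p \in d_i$, shows that $X \cup Y$ is an $s_i$-successor of $d_i$.
  It is contained in $c_{i+1}$, and it is lighter than $d_{i+1}$
  because $Y$ weighs at most $2^q - 1$. This contradicts the choice of
  $d_{i+1}$.
  \qed
\end{proof}

The criterion of Hammer, Knapp, and Merz~\cite[Thm.~2 of
Sect.~3]{hkm} follows by the usual passage between infinite runs and
lassos.

\begin{theorem}[\cite{hkm}]\label{thm:main}
  A simple LWAA $\AA = (Q,q_0,\delta,F)$ has a non-empty language if
  and only if there are a finite run dag $e_0 \ldots e_n$ over states
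  $s_0 \ldots s_n$, with configurations $c_0 \ldots c_{n+1}$, and an
  index $k \leq n$ such that
  \begin{enumerate}
  \item $c_k = c_{n+1}$, and
  \item each $q \in F$ is absent from at least one of
    $c_k,\ldots,c_n$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  ``If'': By (1), $e_0 \ldots e_{k-1}(e_k \ldots e_n)^\omega$ is a run
  dag over $s_0 \ldots s_{k-1}(s_k \ldots s_n)^\omega$. By (2) and
  Thm.~\ref{thm:word}, this word is accepted.

  ``Only if'': Take the run dag that Thm.~\ref{thm:word} provides for
  an accepted word. Since $Q$ is finite, some configuration $c_k$
  recurs infinitely often. Choose a recurrence $c_{n+1}$, with
  $n \geq k$, late enough for (2) to hold.
  \qed
\end{proof}

To compare the two proofs, consider $\alw\eve\eve\nex v$. The
reachable locations $x<a<b<g$ of its automaton correspond to $v$,
$\eve\nex v$, $\eve\eve\nex v$, and the whole formula. We have
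$F = \{a,b\}$ and, up to equivalence,
\[
  \delta(x) = v,\quad
  \delta(a) = x \lor a,\quad
  \delta(b) = x \lor a \lor b,\quad
  \delta(g) = (x \lor a \lor b) \land g.
\]
Over $\{v\}^\omega$, we obtain an accepting run dag by taking the
edges $(g,g)$, $(g,b)$, $(b,a)$, and $(a,x)$ whenever their source is
active. Both co-final locations eventually stay active, whereas the
lightest successors lose them:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c@{\qquad}c}
  i   & 0     & 1       & 2         & \geq 3\\ \hline
  c_i & \{g\} & \{g,b\} & \{g,b,a\} & \{g,b,a,x\}\\
  d_i & \{g\} & \{g,b\} & \{g,a\}   & \{g,x\}
\end{array}
\]
With $k=n=3$, the construction of~\cite{hkm} redirects the edges into
$a$ and $b$ simultaneously. It turns $(g,b)$ into $(g,a)$ and $(b,a)$
into $(b,x)$. This leaves $a$ active in the next configuration,
contrary to what is asserted there, and simply deleting $(g,a)$ would
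violate $\delta(g)$. The step can be repaired by treating the
locations one by one in decreasing order. With the extremal choice,
the interaction between different co-final locations never has to be
considered.

For completeness, we also prove that the criterion covers LTL. The
case analysis of~\cite{hkm} can be condensed into one remark on the
shape of the transition formulas.

\begin{theorem}[\cite{hkm}]\label{thm:ltl}
  If $\varphi$ has no subformula of the form $\nex(\psi\until\chi)$,
  then $\AA_\varphi$ is simple.
\end{theorem}
\begin{proof}
  Let $q = q_\theta \in F$, and let $p,s,X,Y$ satisfy the premises of
  Def.~\ref{def:simple}. Only the clauses for $\theta$ and for
  $\nex\theta$ introduce the location $q$, and $\nex\theta$ is not a
  subformula of $\varphi$. Hence $\delta(p)$ is built by $\land$ and
  $\lor$ from literals, locations other than $q$, and copies of
  $\delta(q)$. A part of the first two kinds that is true under
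  $s \cup X \cup \{q\}$ remains true under $s \cup X \cup Y$. The
  latter valuation also satisfies $\delta(q)$, since $s \cup Y$ does.
  So it satisfies $\delta(p)$.
  \qed
\end{proof}

Every formula can be brought into this form by pushing $\nex$ inward
through the other connectives, in particular by rewriting
$\nex(\psi\until\chi)$ to $(\nex\psi)\until(\nex\chi)$.

\section{Application to model checking}
\label{sec:mc}

The algorithm of~\cite{hkm} needs somewhat more than an emptiness
criterion. It reads only words generated by a given system, and it
discards successor configurations that are not minimal under
inclusion. The proof above accounts for both features.

Let $\TT$ be a finite transition system whose states $t$ carry labels
$\lambda(t) \subseteq \VV$. Its \emph{pruned product} with $\AA$ has
the nodes $(t,C)$, where $C \subseteq Q$. There is an edge from
$(t,C)$ to $(t',C')$ if $\TT$ can move from $t$ to $t'$ and $C'$ is an
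inclusion-minimal $\lambda(t)$-successor of $C$. The initial nodes are
the pairs $(t,\{q_0\})$ with $t$ initial in $\TT$.

\begin{corollary}\label{cor:product}
  A simple LWAA $\AA$ accepts the label sequence of some infinite
  execution of $\TT$ if and only if the pruned product has a reachable
  closed walk of positive length that visits, for each $q \in F$, a
  node $(t,C)$ with $q \notin C$.
\end{corollary}
\begin{proof}
  ``If'': Reaching the closed walk from an initial node and repeating
  it gives an infinite walk $(t_0,C_0)(t_1,C_1)\ldots$. The only
  minimal successor of $\emptyset$ is $\emptyset$, so the edge sets
  $C_i \times C_{i+1}$ form a run dag over
  $\lambda(t_0)\lambda(t_1)\ldots$ with configurations $C_i$. Now
  apply Thm.~\ref{thm:word}.

  ``Only if'': For an execution $t_0 t_1 \ldots$ whose label sequence
  is accepted, take the sets $d_i$ from the proof of
  Thm.~\ref{thm:word}. Each $d_{i+1}$ is a minimal successor of $d_i$,
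  because its proper subsets are lighter and still contained in
  $c_{i+1}$. Thus $(t_0,d_0)(t_1,d_1)\ldots$ is a walk in the finite
  pruned product, and we cut it at a recurring node as in the proof of
  Thm.~\ref{thm:main}.
  \qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The emptiness criterion for simple LWAA comes down to the inequality
$\sum_{r<q} 2^r < 2^q$: leaving a co-final location makes a
configuration lighter. The same choice of lightest successors shows
that the criterion holds for each word separately and survives the
pruning of non-minimal successors.

The weights belong to the proof and do not make the search
deterministic, because the minimum is taken inside an accepting run.
Without that restriction, the automaton for $\eve\alw v$ would move to
$q_{\alw v}$ on the first letter of its model
$\{v\}\,\emptyset\,\{v\}^\omega$ and block on the second.

\end{document}
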